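\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\renewcommand\ge{\geqslant}\renewcommand\le{\leqslant}
\newcommand\C{\mathcal C}
\newcommand\D{\mathcal D}
\newcommand\Z{\mathcal Z}
\newcommand\N{\mathbb N}
\newcommand\eqdef{\stackrel{\mathrm{def}}{=}}

\title[A Short Proof of Five-Variable Information Inequalities]
{A Short Proof of the Five-Variable Information Inequalities of Csirmaz and Csirmaz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
E.~P.~Csirmaz and L.~Csirmaz found two infinite families of five-variable
entropy inequalities, the larger of which is indexed by downward closed sets
of lattice points. They proved that these inequalities hold in polymatroids
that have an extension with $n$ conditionally independent copies of a pair of
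elements. We give a short proof, with the same hypothesis and the same $n$.
The original proof telescopes a conditional mutual information. We telescope
an upper bound on it in which only one term is not additive. The main
estimate then reduces to two Shannon inequalities, and the binomial
coefficients appear by counting nodes of a binary tree. The argument also
proves a six-variable family that L.~Csirmaz proposed as an open problem.

\smallskip
\noindent{\bf AMS Classification Numbers:} 05B35; 52B40; 94A17
\end{abstract}

\maketitle

\section{Introduction}

Impossibility results in network coding and in secret sharing often come down
to one question: which linear inequalities are satisfied by the joint
entropies of finitely many random variables? The Shannon inequalities say
that entropy is monotone and submodular, see \cite{yeung}. Zhang and Yeung
\cite{ZY} showed that from four variables on there are others. Makarychev,
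Makarychev, Romashchenko and Vereshchagin \cite{MMRV} gave a five-variable
generalization of the Zhang--Yeung inequality. Infinite families on a fixed
number of variables were found by Mat\'u\v s \cite{matus} and by Dougherty,
Freiling and Zeger \cite{DFZ}. The four-variable \emph{book inequalities} of
L.~Csirmaz \cite{book}, indexed by downward closed sets of lattice points,
contain one family from each of these two papers.

E.~P.~Csirmaz and L.~Csirmaz \cite{CC} obtained five-variable extensions of
the book inequalities. Their main result, \cite[Theorem~11]{CC}, is Theorem
\ref{thm:I} below; its companion, \cite[Theorem~16]{CC}, is Theorem
\ref{thm:II}. Their proof of the main result first symmetrizes an extension
of the given polymatroid. It then bounds a combination of three conditional
mutual informations of the form $(a,b|W)$. For this, the twelve entropy terms
are split into four groups, which are estimated separately with the help of
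three auxiliary lemmas. Finally, the bounds are added with binomial weights.

We keep from \cite{CC} the extension, the sets $W$, and the plan of forming a
telescoping sum, but we change the quantity that is telescoped. In place of
$(a,b|W)$ we use an upper bound $u(W)$, which is a constant, plus a sum of
weights of the elements of $W$, minus the entropy of $W$. When $W$ is
enlarged, the weights change in an obvious way, and submodularity takes care
of the single remaining term. The four estimates and the auxiliary lemmas are
replaced by the one line (\ref{eq:key}), and no symmetrization is needed.

The ingredients of $u$ are known. Its non-negativity is a form of the
classical bound $H(W)\le H(W|a)+H(W|b)+I(a;b)$, which underlies the
inequalities of \cite{MMRV}. The contrast between subadditivity over $a$ or
$b$ and additivity over $ab$ is exploited in \cite{CC}. It is also used in
L.~Csirmaz's treatment \cite{stab} of the stability theorems of Matveev and
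Romashchenko \cite{MR}, where $(a,b|W)$ is telescoped once more, this time
with the Ahlswede--K\"orner lemma, to estimate the Ingleton expression. Our
contribution is to build these facts into the telescoped quantity, so that
they need not be invoked at every step.

\smallskip
Section \ref{sec:prelim} fixes the notation, and Section \ref{sec:method}
defines the extension. The two theorems are proved in Section \ref{sec:main},
without relying on any result of the papers above. In Section \ref{sec:six}
the same argument settles a problem from \cite{stab}. Section \ref{sec:final}
contains closing remarks.

\section{Preliminaries}\label{sec:prelim}

We follow the notation of \cite{CC}. Unions are written by juxtaposition, and
an element is identified with the corresponding singleton. A
\emph{polymatroid} is a monotone submodular function $f$ on the subsets of a
finite set, with $f(\emptyset)=0$. It is \emph{entropic} if $f(A)$ is the
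joint entropy of $(\xi_i:i\in A)$ for some random variables $\xi_i$ with
finitely many values. When the polymatroid is understood, we write $(A)$ for
$f(A)$, and put
\begin{align*}
 (A|B)&\eqdef (AB)-(B), & (A,B|C)&\eqdef (A|C)-(A|BC),\\
 (A,B)&\eqdef (A)+(B)-(AB), &
 [abcd]&\eqdef -(a,b)+(a,b|c)+(a,b|d)+(c,d).
\end{align*}
The last one is the \emph{Ingleton expression}. We use the following standard
forms of the Shannon inequalities, valid in all polymatroids.
\begin{itemize}
\item[(S1)] $(A,B|C)$ is non-negative, and it does not decrease when $A$ or
$B$ is enlarged.
\item[(S2)] $(A|B)\le\sum_{x\in A}(x|B)$, and $(A|B)$ does not increase when
$B$ is enlarged.
\end{itemize}
Expanding both sides verifies the identity
\begin{equation}\label{eq:id}
   (a,b|A)=(a,b)-(A)+(A|a)+(A|b)-(A|ab).
\end{equation}

The disjoint sets $Y_0,\dots,Y_n$ are \emph{completely conditionally
independent over $X$} if $(Y_0\cdots Y_n|X)=\sum_t(Y_t|X)$. By the chain
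rule, this means that $(Y_t,Y_0\cdots Y_{t-1}|X)=0$ for every $t$. Hence, by
(S1), the property is inherited by arbitrary subsets $A_t\subseteq Y_t$.

\section{The Maximum Entropy Method}\label{sec:method}

The version of the Maximum Entropy Method \cite{exploring} applied in
\cite{CC} rests on the following notion.

\begin{definition}\label{def:copy}
Let $f$ be a polymatroid on $abcdz$, and let $n\ge1$. An \emph{$n$-copy of
$f$} is a polymatroid $f^*$ on $N^*=abz\,c_1d_1\cdots c_nd_n$ such that
\begin{itemize}
\item[(C1)] $f^*$ agrees with $f$ on the subsets of $abz$, and also on the
subsets of each $abc_td_t$ when $c_t,d_t$ are read as $c,d$;
\item[(C2)] $z,\,c_1d_1,\dots,c_nd_n$ are completely conditionally
independent over $ab$.
\end{itemize}
\end{definition}

An entropic polymatroid has an $n$-copy for every $n$. Indeed, draw $ab$
first. Given its value, draw $z$ and the $n$ pairs independently, from the
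conditional distributions of $z$ and of $cd$, respectively. Consequently, any
linear inequality implied by the existence of an $n$-copy is an entropy
inequality.

\section{The Inequalities}\label{sec:main}

For an element $x$ let $\zeta(x)\eqdef(a,x|b)+(b,x|a)$, and abbreviate
$$
   \Z=\zeta(z),\qquad \C=\zeta(c),\qquad \D=\zeta(d).
$$

\subsection{Case I}

Let $D_n=\{(i,j)\in\N\times\N: i+j<n\}$, where $\N=\{0,1,\dots\}$. A set
$s\subseteq D_n$ is \emph{downward closed} if, together with $(i,j)$, it
contains all $(i',j')\in\N\times\N$ with $i'\le i$ and $j'\le j$. Put
$$
   \langle\alpha_s,\beta_s,\gamma_s\rangle\eqdef
   \sum_{(i,j)\in s}\binom{i+j}{i}\langle 1,i,j\rangle .
$$

\begin{theorem}[Csirmaz and Csirmaz \cite{CC}]\label{thm:I}
If a polymatroid on $abcdz$ has an $n$-copy, then for every downward closed
$s\subseteq D_n$ it satisfies
$$
   (a,b|z)+\alpha_s\big([abcd]+\Z\big)+\beta_s\,\C+\gamma_s\,\D\ge0 .
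$$
\end{theorem}

A \emph{branch of length $\ell\le n$} is a subset $W=zx_1\cdots x_\ell$ of
$N^*$ with $x_t\in\{c_t,d_t\}$ for every $t$. Its \emph{type} is $(i,j)$ if
$x_t=c_t$ occurs $i$ times and $x_t=d_t$ occurs $j$ times. If $\ell<n$, then
the \emph{children} of $W$ are $Wc_{\ell+1}$ and $Wd_{\ell+1}$. Thus the
branches form a binary tree with root $z$. Given a polymatroid on $N^*$,
define
\begin{equation}\label{eq:u}
   m(x)\eqdef(x|a)+(x|b)-(x|ab),\qquad
   u(W)\eqdef(a,b)-(W)+\sum_{x\in W}m(x).
\end{equation}
This is the right-hand side of (\ref{eq:id}) with the three conditional
entropies computed element by element.

\begin{proof}[Proof of Theorem \ref{thm:I}]
For $s=\emptyset$ the claim is $(a,b|z)\ge0$. Otherwise, work in an $n$-copy,
and let $T$ be the set of branches whose type is in $s$. A branch $W\in T$ of
type $(i,j)$ has length $i+j<n$, so it has two children $W'$ and $W''$. By
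part (ii) of Lemma \ref{lem:I} below and by (C1),
$$
   u(W')+u(W'')-u(W)\le[abcd]+\Z+i\,\C+j\,\D .
$$
Add these inequalities for all $W\in T$. There are $\binom{i+j}{i}$ branches
of type $(i,j)$, so the right-hand sides add up to
$\alpha_s([abcd]+\Z)+\beta_s\C+\gamma_s\D$. As $s$ is downward closed, $T$
contains the root, and it contains the parent of each of its other members.
Therefore, on the left, every term $-u(W)$ with $W\ne z$ cancels against the
term $u(W)$ coming from the parent of $W$. What remains is $-u(z)$ plus the
values of $u$ at the children outside $T$. By part (i) of the lemma this is
at least $-(a,b|z)$.
\end{proof}

\begin{lemma}\label{lem:I}
Suppose a polymatroid on $N^*$ satisfies {\upshape(C2)}, and $W$ is a branch
of length $\ell$.
\begin{itemize}
\item[(i)] $u(W)\ge0$, and $u(z)=(a,b|z)$.
\item[(ii)] If $\ell<n$, then, writing $c,d$ for $c_{\ell+1},d_{\ell+1}$,
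$$
   u(Wc)+u(Wd)-u(W)\le[abcd]+\sum_{x\in W}\zeta(x).
$$
\end{itemize}
\end{lemma}

\begin{proof}
All sums run over $x\in W$.

(i) We have $(W|a)\le\sum(x|a)$ and $(W|b)\le\sum(x|b)$ by (S2), while
$(W|ab)=\sum(x|ab)$ by (C2). So (\ref{eq:id}) gives $u(W)\ge(a,b|W)\ge0$. For
a single element $x$, (\ref{eq:id}) reads
\begin{equation}\label{eq:single}
   (a,b|x)=(a,b)-(x)+m(x),
\end{equation}
and for $x=z$ the right-hand side is $u(z)$.

(ii) By (C2), $(W|abcd)=(Wcd|ab)-(cd|ab)=\sum(x|ab)$. Submodularity and (S2)
give
\begin{equation}\label{eq:key}
   (Wc)+(Wd)-(W)\ \ge\ (Wcd)=(cd)+(W|cd)\ \ge\ (cd)+\sum(x|ab).
\end{equation}
Inserting this into the definition of $u$, we get
$$
   u(Wc)+u(Wd)-u(W)\le
   \big\{(a,b)+m(c)+m(d)-(cd)\big\}+\sum\big\{m(x)-(x|ab)\big\}.
$$
The first brace equals $[abcd]$ by (\ref{eq:single}) for $x=c$ and $x=d$. The
second one is $(x|b)-(x|ab)+(x|a)-(x|ab)=\zeta(x)$.
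\end{proof}

This completes the proof of the main theorem.

\subsection{Case II}

The second family comes from the same function $u$, followed along a single
path of the tree.

\begin{theorem}[Csirmaz and Csirmaz \cite{CC}]\label{thm:II}
If a polymatroid on $abcdz$ has an $n$-copy, then for $1\le k\le n$ it
satisfies
$$
   (a,b|z)+k\big([acbd]+\Z\big)+\frac{k(k-1)}2\,\C\ge0 .
$$
\end{theorem}

\begin{proof}
In an $n$-copy let $W_i=zc_1\cdots c_i$. By Lemma \ref{lem:II} below and by
(C1),
$$
   u(W_{i+1})-u(W_i)\le[acbd]+\Z+i\,\C .
$$
Add these for $0\le i<k$. By Lemma \ref{lem:I}(i), the sum on the left is
$u(W_k)-u(z)\ge-(a,b|z)$.
\end{proof}

\begin{lemma}\label{lem:II}
With the assumptions and notation of Lemma {\upshape\ref{lem:I}(ii)},
$$
   u(Wc)-u(W)\le[acbd]+\sum_{x\in W}\zeta(x).
$$
\end{lemma}

\begin{proof}
By (\ref{eq:u}) and (\ref{eq:single}), the left-hand side is
$$
  m(c)-(c|W)=(a,b|c)-(a,b)+(c,W)=(a,c|b)-(a,c)+(c,W).
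$$
So we have to show that $(c,W)\le(b,d)+(a,c|d)+\sum\zeta(x)$. By (S1) and the
chain rule, $(A,B|E)\le(A,BC|E)=(A,C|E)+(A,B|CE)$. Three applications of this
give
$$
  (c,W)\le(d,W)+(c,W|d)\le(b,d)+(d,W|b)+(a,c|d)+(c,W|ad).
$$
Finally, (S2) and $(W|abcd)=\sum(x|ab)$ yield
\begin{align*}
  (d,W|b)&=(W|b)-(W|bd)\le\sum\big\{(x|b)-(x|ab)\big\},\\
  (c,W|ad)&=(W|ad)-(W|acd)\le\sum\big\{(x|a)-(x|ab)\big\},
\end{align*}
and the two bounds add up to $\sum\zeta(x)$.
\end{proof}

\section{A Six-Variable Inequality}\label{sec:six}

Lemma \ref{lem:I} does not use (C1), so the pairs $c_td_t$ need not be alike.
This proves the following family. It is stated, in different notation, in the
concluding section of \cite{stab}, where it is reported to hold numerically
for $k\le9$ and its proof is left open.

\begin{theorem}\label{thm:six}
For every $k\ge1$, entropic polymatroids on $abcdpq$ satisfy
$$
  (a,b|c)+(2^k-1)\big([abcd]+[abpq]+(k+1)\,\C\big)
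     +\big((k-1)2^k+1\big)\D\ge0 .
$$
\end{theorem}

\begin{proof}
Draw $ab$. Given its value, draw independently $z$ from the conditional
distribution of $c$, the pairs $c_1d_1,\dots,c_kd_k$ from that of $cd$, and
$c_{k+1}d_{k+1}$ from that of $pq$. Then (C2) holds with $n=k+1$.

Add the inequalities of Lemma \ref{lem:I}(ii) for all branches of length at
most $k$, except $zc_1\cdots c_k$. This set contains the root and is closed
under taking parents. As in the proof of Theorem \ref{thm:I}, the left-hand
sides add up to at least $-(a,b|z)=-(a,b|c)$.

On the right, the $2^k-1$ branches shorter than $k$ contribute $[abcd]$ each,
and the $2^k-1$ branches of length $k$ contribute $[abpq]$ each. Altogether,
these branches contain $\sum_{\ell\le k}\ell\,2^{\ell-1}=(k-1)2^k+1$ elements
$d_t$, which is the coefficient of $\D$. They contain $k$ fewer elements
$c_t$, and each of them contains $z$, for which $\zeta(z)=\C$. So the
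coefficient of $\C$ is $(k-1)2^k+1-k+2(2^k-1)=(k+1)(2^k-1)$.
\end{proof}

\section{Conclusions}\label{sec:final}

The inequalities of Theorem \ref{thm:I} compare two bounds on the entropies
of the branches. Submodularity bounds the entropies of two children from
below in terms of their parent, and $u\ge0$ bounds the entropy from above at
the branches where the summation stops. The coefficient $\alpha_s$ is the
number of branches summed over, while $\beta_s$ and $\gamma_s$ count the
copies of $c$ and $d$ in them.

It is conjectured in \cite{CC} that the two families describe all
restrictions imposed by the existence of $n$-copies. We have not addressed
this converse. It may help in its study that the loss in Lemma
\ref{lem:I}(ii) is explicit: by (\ref{eq:key}), the two sides differ by
exactly $(c,d|W)+(ab,W|cd)$.

\end{document}
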